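\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title[The easier Waring problem over commutative rings]
{The Easier Waring Problem over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
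\begin{document}
\begin{abstract}
Let $k\ge2$, and let $V(k)$ be the least $v$ such that, in every
commutative ring, each signed sum of $k$th powers can be rewritten with
at most $v$ terms. We prove that $V(k)$ is finite if and only if $k$ is
prime. In particular, a sum of cubes in any commutative ring is a sum of
at most $15$ cubes, whereas for composite $k$ the sum
$x_1^k+\cdots+x_n^k$ cannot be shortened in $\ZZ[x_1,\ldots,x_n]$.
We also decide the same question for algebras over any torsion-free ring
and over $\ZZ/N\ZZ$. In the torsion-free case the only obstructions are
the residue fields in an explicit finite list.
\end{abstract}
\maketitle

\section{Introduction}
For an integer $k\ge2$, the easier Waring problem of Wright
\cite{Wright} asks how many terms are needed to write an arbitrary
integer in the form
\begin{equation}\label{eq:signed}
 \pm f_1^k\pm\cdots\pm f_v^k.
\end{equation}
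In a commutative ring $R$, the sums \eqref{eq:signed} with $v$
unrestricted form a subring $J(k,R)$. One writes $v(k,R)$ for the least
$v$ that suffices for all elements of $J(k,R)$, with $v(k,R)=\infty$ if
there is none, and $V(k)$ for the supremum of $v(k,R)$ over all $R$.

Polynomial identities give bounds that are independent of the ring.
For instance,
\begin{equation}\label{eq:six}
 6x=(x+1)^3+(x-1)^3-x^3-x^3
\end{equation}
implies that four cubes suffice whenever $6$ is invertible. The
difficulty comes from rings with small finite residue fields, in which
$J(k,R)$ can be a proper subring.

Joly \cite[Theorem 7.9 and Proposition 7.12]{Joly} proved that $V(2)=3$
and that $V(k)$ is the supremum over $n$ of
$v(k,\ZZ[x_1,\ldots,x_n])$. Chinburg and Henriksen \cite{CH} treated
the ring $\ZZ[x]$. Chinburg \cite{Chinburg79} showed that
$v(k,\ZZ[x_1,\ldots,x_n])$ is finite for all $k$ and $n$, and that
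$V(k)$ is finite when $k$ is a prime not of the form
$(p^{bc}-1)/(p^c-1)$ with $p$ prime, $b\ge2$, and $c\ge1$. This
condition excludes $3$, $5$, $7$, $13$, and all Mersenne and Fermat
primes. Vaserstein \cite{Vaserstein} obtained $V(k)\le k^3$ for certain
primes, such as $11$ and $19$. For the other odd primes his bound is
$k^3n$ for a ring with $n$ generators.

In the opposite direction, Chinburg \cite{Chinburg10} proved that
$v(2^r,\ZZ[x_1,\ldots,x_n])\ge(n-1)/2$ for $r\ge2$, and hence that
$V(2^r)=\infty$. He records these as the first exponents known to have
infinite $V(k)$, and notes that $11$ is the smallest exponent above $2$
for which finiteness had been shown. To our knowledge, the question has
remained open for all the excluded primes, beginning with $k=3$, and
for every composite $k$ that is not a power of $2$.

We settle the question for every exponent. We also identify the residue
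fields that are responsible when no uniform bound exists.

All rings below are commutative with identity. The \emph{length} of an
element of $J(k,R)$ is the least number of terms in an expression
\eqref{eq:signed} for it. For a ring $A$, let $V_A(k)$ be the supremum
of $v(k,R)$ over all $A$-algebras $R$, so that $V(k)=V_\ZZ(k)$.
A residue field of a ring means its quotient by a maximal ideal.

\begin{theorem}[Prime and composite exponents]\label{thm:main}
Let $k\ge2$. Then $V(k)$ is finite if and only if $k$ is prime.
For prime $k$ we have
\begin{equation}\label{eq:bounds}
 V(k)\le2k^3,\qquad V(k)=O(k^2\log k),
\end{equation}
and moreover $V(3)\le15$. For composite $k$ and every $n\ge1$, the
polynomial $x_1^k+\cdots+x_n^k$ has length $n$ in
$\ZZ[x_1,\ldots,x_n]$.
\end{theorem}

When $k$ is odd the signs can be absorbed into the powers, so the
theorem is then a statement about ordinary sums of $k$th powers.

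Given a prime $p$, write $k=mp^r$ with $p\nmid m$. We call a finite
field of characteristic $p$ \emph{exceptional} for $k$ if two of the
$r+1$ monomials
\begin{equation}\label{eq:monomials}
 t^{m-1},\quad t^{mp-1},\quad\ldots,\quad t^{mp^r-1}
\end{equation}
define the same function on it. Here $t^0$ is the constant function
$1$. An exceptional field has characteristic dividing $k$ and fewer
than $k$ elements; Lemma~\ref{lem:fields} lists these fields.

\begin{theorem}[Rings without exceptional residue fields]\label{thm:upper}
For every $k\ge2$ there is a constant $C(k)$ such that
$v(k,R)\le C(k)$ for every ring $R$ having no residue field that is
exceptional for $k$.
\end{theorem}

\begin{theorem}[Rings with an exceptional residue field]\label{thm:lower}
Let $\mm$ be a maximal ideal of a ring $A$ such that $A/\mm$ is
exceptional for $k$. Suppose that $\mm$ contains every element of $A$
killed by $k$. Then $x_1^k+\cdots+x_n^k$ has length $n$ in
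$A[x_1,\ldots,x_n]$ for every $n\ge1$.
\end{theorem}

\begin{corollary}\label{cor:base}
Suppose that $k$ is not a zero divisor in $A$. Then $V_A(k)$ is finite
if and only if no residue field of $A$ is exceptional for $k$.
\end{corollary}

In Section~\ref{sec:prelim} we collect the tools. The main one is
Proposition~\ref{prop:three}, which removes the dependence on the
number of generators. Section~\ref{sec:upper} establishes
Theorem~\ref{thm:upper} and the bounds for prime exponents.
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}
and a stronger lower bound for prime powers. In Section~\ref{sec:base}
we treat rings of prescribed characteristic and compare several rings
of algebraic integers.

\section{Preliminary results}\label{sec:prelim}
The exceptional fields are described by a multiplicative order.

\begin{lemma}\label{lem:fields}
Let $q$ be a power of $p$, write $k=mp^r$ with $p\nmid m$, and let
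$d\ge1$ be the order of $p$ modulo $(q-1)/\gcd(m,q-1)$. Then $\FF_q$ is
exceptional for $k$ if and only if
\begin{equation}\label{eq:criterion}
 d\le\begin{cases}r,&m>1,\\ r-1,&m=1.\end{cases}
\end{equation}
In that case $q<k$, and every subfield of $\FF_q$ is exceptional.
No field is exceptional for a prime exponent. For a composite exponent
$k$, the field $\FF_p$ is exceptional for every prime $p\mid k$.
\end{lemma}
\begin{proof}
Let $0\le i<j\le r$. The monomials $t^{mp^i-1}$ and $t^{mp^j-1}$ agree
on $\FF_q^\times$ exactly when $q-1$ divides $m(p^{j-i}-1)$, that is,
when $d\mid j-i$. They agree at $0$ unless $m=1$ and $i=0$. This gives
\eqref{eq:criterion}. Their difference is a nonzero polynomial of
degree less than $k$. If it vanishes on $\FF_q$, then $q<k$ and it
vanishes on every subfield. For prime $k$ the right side of
\eqref{eq:criterion} is $0$. For composite $k$ and $p\mid k$ it is at
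least $1$, and $d=1$ when $q=p$.
\end{proof}

The monomials \eqref{eq:monomials} are related to one another by the
Cartier operator \cite{Cartier}. Define an additive operator $U$ on
$\FF_q[x_1,\ldots,x_n]$ by
\[
 U\Bigl(\sum_\alpha c_\alpha x^\alpha\Bigr)
 =\sum_\alpha c_{p\alpha}^{1/p}x^\alpha,
\]
and write $\partial_b=\partial/\partial x_b$. The next identity is
classical. We prove it by the cyclic-permutation argument used for
Euler trace congruences in \cite{Steinlein} and
\cite[Lemma 2.3]{TaoGuo}.

\begin{lemma}\label{lem:words}
For $f\in\FF_q[x_1,\ldots,x_n]$, $e\ge1$, and $1\le b\le n$,
\[
 U(f^{pe-1}x_b\partial_bf)=f^{e-1}x_b\partial_bf.
\]
\end{lemma}
\begin{proof}
Since $U(g^ph)=gU(h)$ and $f^{pe-1}=(f^{e-1})^pf^{p-1}$, we may take
$e=1$. Write $f=\sum c_\beta x^\beta$. The coefficient of $x^{p\alpha}$
in $f^{p-1}x_b\partial_bf$ is
\[
 \sum_{\beta_1+\cdots+\beta_p=p\alpha}
 (\beta_1)_b\,c_{\beta_1}\cdots c_{\beta_p}.
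\]
Let the cyclic group of order $p$ rotate the word
$(\beta_1,\ldots,\beta_p)$. On an orbit of size $p$ the product of the
$c_{\beta_i}$ is constant and the weights $(\beta_1)_b$ add up to
$p\alpha_b$, so the orbit contributes zero. The only fixed word is
$(\alpha,\ldots,\alpha)$. It contributes $\alpha_bc_\alpha^p$, whose
$p$th root is the coefficient of $x^\alpha$ in $x_b\partial_bf$.
\end{proof}

An identity like \eqref{eq:six} reduces upper bounds to rings of
positive characteristic. As in \cite{Wright}, we obtain one from two
sets of integers with equal power sums.

\begin{lemma}\label{lem:linear}
Suppose that a polynomial $cx+d$ with $c\ne0$ has length at most
$\beta_0$ in $\ZZ[x]$. Then every ring $R$ satisfies
\begin{equation}\label{eq:reduction}
 v(k,R)\le\beta_0+\sum_{p^s\parallel c}v(k,R/p^sR).
\end{equation}
For odd $k$ the sum may be replaced by the maximum. Such a polynomial
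exists with $\beta_0=k(k-1)(k-2)+2$.
\end{lemma}
\begin{proof}
Let $F\in J(k,R)$. Then $F-d\in J(k,R)$, so $F-d=G+cy$ for some
$y\in R$ and some $G$ of length at most $v(k,R/cR)$. Hence $F$ has
length at most $\beta_0+v(k,R/cR)$. The ring $R/cR$ is the product of
the rings $R/p^sR$. Treating one factor at a time gives
\eqref{eq:reduction}. For odd $k$ all signs may be taken positive, and
the factors can be treated simultaneously.

For the last assertion, put $u=k(k-1)(k-2)/2+1$. On the $u$-element
subsets of $\{1,\ldots,X\}$, the vector of power sums with exponents
$k,2k,\ldots,(k-2)k$ takes at most $u^{k-2}X^{u-1}$ values. For large
$X$, two different subsets therefore give the same vector. Removing
their common elements, we obtain a nonempty family of at most $2u$
distinct positive integers $a_i$ with signs $\eps_i$ such that
$\sigma_j=\sum_i\eps_ia_i^{kj}$ vanishes for $0\le j\le k-2$.
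By the Vandermonde determinant, some $\sigma_j$ is nonzero. Let
$h\ge k-1$ be the least such index. Then
\[
 \sum_i\eps_i\bigl(a_i^{h-k+1}(x+a_i^k)\bigr)^k
 =\sum_{j=0}^k\binom kj\sigma_{h-k+1+j}\,x^{k-j}
 =k\sigma_hx+\sigma_{h+1}.\qedhere
\]
\end{proof}

If a ring has no point over a given finite field, three of its elements
are enough to detect this, however many generators the ring requires.

\begin{proposition}\label{prop:three}
Let $Q$ be a power of $p$, and let $R$ be an $\FF_p$-algebra with no
homomorphism to $\FF_Q$. Then there are $g_1,g_2,g_3\in R$ such that
\[
 (g_1^Q-g_1,\ g_2^Q-g_2,\ g_3^Q-g_3)=R.
\]
\end{proposition}
\begin{proof}
Write $\wp(g)=g^Q-g$. A maximal ideal containing every $\wp(g)$ would
have a residue field that embeds in $\FF_Q$. Thus
$\wp(g_1),\ldots,\wp(g_n)$ generate the unit ideal for some
$g_1,\ldots,g_n$. It suffices to decrease $n$ when $n\ge4$.

Put $h=\lceil n/2\rceil$, and set $g_{2h}=0$ if $n$ is odd. Choose
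$a\in R$ with
\[
 a\in(\wp(g_1),\ldots,\wp(g_h)),\qquad
 1-a\in(\wp(g_{h+1}),\ldots,\wp(g_{2h})),
\]
and define
\begin{equation}\label{eq:merge}
 g_i'=a^{Q-1}g_i+(1-a^{Q-1})g_{h+i}\qquad(1\le i\le h).
\end{equation}
Suppose that a maximal ideal $\mm$ contains
$\wp(a),\wp(g_1'),\ldots,\wp(g_h')$. If $a\notin\mm$, then
$a^{Q-1}\equiv1$ and $g_i'\equiv g_i$ modulo $\mm$. So $\mm$ contains
$\wp(g_1),\ldots,\wp(g_h)$, and hence $a$, a contradiction.
If $a\in\mm$, then $g_i'\equiv g_{h+i}$. So $\mm$ contains $1-a$, which
is again impossible. The $h+1$ elements $a,g_1',\ldots,g_h'$ can
therefore replace $g_1,\ldots,g_n$, and $h+1<n$ for $n\ge4$.
\end{proof}

\section{Rings without exceptional residue fields}\label{sec:upper}
Fix a prime $p$ and write $k=mp^r$ with $p\nmid m$. Up to
Proposition~\ref{prop:local} we also allow $k=1$. Let $W(R)$ be the
ring of $p$-typical Witt vectors $z=(z_0,\ldots,z_r)$ over $R$; see
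\cite[Chapter II, \S6]{Serre}. For $r=0$ this is $R$ itself. The ghost
components
\[
 w_j(z)=\sum_{i=0}^jp^iz_i^{p^{j-i}}\qquad(0\le j\le r)
\]
are ring homomorphisms $W(R)\to R$. The Teichm\"uller map
$f\mapsto[f]=(f,0,\ldots,0)$ is multiplicative, and $w_r([f^m])=f^k$.
We define the \emph{length} of a Witt vector to be the least number of
terms needed to write it as a signed sum of elements $[f^m]$. The
vectors of finite length form a group $\Gamma(R)$, which $w_r$ maps
onto $J(k,R)$ without increasing lengths.

For an ideal $I$, let $W(I)$ be the kernel of $W(R)\to W(R/I)$. It
consists of the vectors with all coordinates in $I$. Since $W(I)$ maps
onto $W((I+I')/I')$, we have $W(I+I')=W(I)+W(I')$. We shall also use
the fact that $z\mapsto z_i$ is additive on the vectors with
$z_0=\cdots=z_{i-1}=0$.

We first construct ideals on which the length is bounded. For $r=0$,
the use of such ideals goes back to Paley \cite{Paley}.

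\begin{lemma}\label{lem:ideal}
There is a polynomial $D\in\ZZ[t]$ with leading coefficient $\pm1$,
depending only on $k$ and $p$, with the following property. If $m$ is
invertible in $R$ and $g\in R$, then every element of $W(D(g)R)$ has
length at most $(r+1)2^k$.
\end{lemma}
\begin{proof}
Let $S$ be the endomorphism of $W(\ZZ[t,x])$ induced by $t\mapsto t$,
$x\mapsto t^kx$. It commutes with multiplication by $[t]$.
For $0\le i\le r$, put
\begin{equation}\label{eq:theta}
 \Theta_i(t,x)=
 \Bigl(\prod_{b\in B_i}\bigl(S-[t^{mb}]\bigr)\Bigr)[(1+x)^m],
 \qquad B_i=\{0,\ldots,k\}\setminus\{p^{r-i}\}.
\end{equation}
Expanding the product writes $\Theta_i$ as a signed sum of $2^k$
elements of the form $[(t^u(1+t^{ka}x))^m]$. Its ghost components are
\[
 w_j(\Theta_i)=\sum_{a=0}^{mp^j}\binom{mp^j}{a}x^a
 \prod_{b\in B_i}(t^{ka}-t^{mbp^j}).
\]
In the $a$th summand, the factor with $b=ap^{r-j}$ is zero. This factor
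is present unless $a=p^{j-i}$. Consequently every $w_j(\Theta_i)$ is
divisible by $x$, we have $w_j(\Theta_i)=0$ for $j<i$, and
\[
 w_i(\Theta_i)=mp^i\Delta_i(t)x,\qquad
 \Delta_i(t)=\prod_{b\in B_i}(t^k-t^{mbp^i}).
\]
No factor of $\Delta_i$ is zero, so its leading coefficient is $\pm1$.
Over a torsion-free ring the ghost components determine the
coordinates. Thus $\Theta_i(t,0)=0$ and
\begin{equation}\label{eq:coordinates}
 \Theta_i(t,x)=(0,\ldots,0,m\Delta_i(t)x,*,\ldots,*),
\end{equation}
with $i$ initial zeros and every coordinate divisible by $x$.

Put $\Delta=\Delta_0\cdots\Delta_r$ and $D=\Delta^{r+1}$. Suppose that
$z\in W(\Delta(g)^{r+1-i}R)$ has $i$ initial zeros. Since $m$ is
invertible, we can write $z_i=m\Delta_i(g)y$ with
$y\in\Delta(g)^{r-i}R$. By \eqref{eq:coordinates}, the vector
$z-\Theta_i(g,y)$ lies in $W(\Delta(g)^{r-i}R)$ and has $i+1$ initial
zeros. Applying this step for $i=0,\ldots,r$ proves the lemma.
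\end{proof}

Vectors with nilpotent coordinates are handled by Hensel's lemma. The
relevant Jacobian is formed from the monomials \eqref{eq:monomials}.

\begin{lemma}\label{lem:nilpotent}
Suppose that $m$ is invertible in $R$, and that there are
$c_0,\ldots,c_r\in R$ for which
\begin{equation}\label{eq:det}
 \delta=\det\bigl(c_j^{\,mp^i-1}\bigr)_{0\le i,j\le r}
\end{equation}
is a unit. Then every $z\in W(R)$ with nilpotent coordinates has length
at most $2(r+1)$.
\end{lemma}
\begin{proof}
Let $\Phi_0,\ldots,\Phi_r\in\ZZ[X_0,\ldots,X_r]$ be the coordinates of
$\Phi(X)=\sum_j[X_j^m]$. Differentiating
$w_i(\Phi)=\sum_jX_j^{mp^i}$ and dividing by $p^i$ gives
\[
 \sum_{h=0}^i\Phi_h^{\,p^{i-h}-1}\frac{\partial\Phi_h}{\partial X_j}
 =mX_j^{mp^i-1}.
\]
The left side is the $(i,j)$ entry of a unitriangular matrix times the
Jacobian matrix of $\Phi$. The Jacobian determinant at
$c=(c_0,\ldots,c_r)$ is therefore the unit $m^{r+1}\delta$.
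The coordinates of $z$ generate a nilpotent ideal, modulo which the
Witt vectors $\Phi(c)+z$ and $\Phi(c)$ have the same coordinates.
By Hensel's lemma, there is $c'\in R^{r+1}$ with $\Phi(c')=\Phi(c)+z$.
Hence $z=\Phi(c')-\Phi(c)$ has length at most $2(r+1)$.
\end{proof}

Proposition~\ref{prop:three} allows us to combine the two lemmas while
using Lemma~\ref{lem:ideal} only a bounded number of times.

\begin{proposition}\label{prop:local}
There is a constant $C(k,p)$ with the following property. If $p$ is
nilpotent in $R$ and no residue field of $R$ is exceptional for $k$,
then every element of $\Gamma(R)$ has length at most $C(k,p)$.
\end{proposition}
\begin{proof}
Let $\gamma\in\Gamma(R)$. We first reduce to a finitely generated ring.
Let $\FF_q$ be an exceptional field of characteristic $p$. Its
subfields are exceptional, so no maximal ideal of $R$ contains all the
elements $a^q-a$. Hence there is a finite relation
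$1=\sum_ib_i(a_i^q-a_i)$. Choose one for each of the finitely many such
fields. The elements in these relations, together with those in an
expression for $\gamma$, generate a subring with no exceptional residue
field. We replace $R$ by this subring. Note that $m$ is invertible,
since $p$ is nilpotent.

Choose a power $Q$ of $p$, depending only on $k$ and $p$, such that $D$
splits over $\FF_Q$. Call a maximal ideal of $R$ \emph{small} if its
residue field embeds in $\FF_Q$. There are finitely many small ideals,
because $R$ has finitely many homomorphisms to $\FF_Q$.
If $\mm$ is small, the group $\Gamma(R/\mm)$ has at most $Q^{r+1}$
elements. Each of them is therefore a sum of $Q^{r+1}$ generators
$[f^m]$, where $f=0$ is allowed. By the Chinese remainder theorem,
there is $\gamma_1\in\Gamma(R)$ of length at most $Q^{r+1}$ such that
the coordinates $z_0,\ldots,z_r$ of
\[
 z=\gamma-\gamma_1
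\]
lie in every small ideal.

On a field with $q$ elements, each monomial agrees as a function with
one of $1,t,\ldots,t^{q-1}$, and these functions are linearly
independent. So the functions \eqref{eq:monomials} are linearly
independent on every finite field of characteristic $p$ that is not
exceptional. Using the Chinese remainder theorem again, choose
$c_0,\ldots,c_r\in R$ such that the determinant $\delta$ in
\eqref{eq:det} lies in no small ideal. Then $z_{r+1}=1-\delta^{Q-1}$
also lies in every small ideal.

Every homomorphism $R\to\FF_Q$ kills $z_0,\ldots,z_{r+1}$. It follows
that the ring
\[
 R'=R\Big/\Bigl(p,\ \prod_{i=0}^{r+1}(1-z_i^{Q-1})\Bigr)
\]
has no homomorphism to $\FF_Q$. By Proposition~\ref{prop:three}, there
are $g_1,g_2,g_3\in R$ such that the elements $g_j^Q-g_j$ generate the
unit ideal of $R'$. Put
\begin{equation}\label{eq:I}
 I=\bigl(D(z_0),\ldots,D(z_{r+1}),D(g_1),D(g_2),D(g_3)\bigr)\subseteq R.
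\end{equation}
Let $\pp$ be a prime ideal containing $I$. In the domain $R/\pp$, which
has characteristic $p$, all the $z_i$ and $g_j$ are roots of $D$, and
so are equal to their $Q$th powers. If some $z_i$ were nonzero in
$R/\pp$, then $z_i^{Q-1}=1$ there and $R/\pp$ would be a quotient of
$R'$. This contradicts the choice of the $g_j$. Hence
$z_0,\ldots,z_{r+1}$ are nilpotent in $R/I$. In particular, $\delta$ is
a unit in $R/I$.

Apply Lemma~\ref{lem:nilpotent} to $R/I$ and lift the resulting
expression. We obtain $\gamma_2\in\Gamma(R)$ of length at most $2(r+1)$
with $z-\gamma_2\in W(I)$. Lemma~\ref{lem:ideal}, applied to the $r+5$
generators in \eqref{eq:I}, now shows that $\gamma$ has length at most
\[
 C(k,p)=Q^{r+1}+2(r+1)+(r+5)(r+1)2^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $c$ and $\beta_0$ as in Lemma~\ref{lem:linear}; they depend only
on $k$. A quotient $R/p^sR$ has no exceptional residue field.
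Proposition~\ref{prop:local} and the map $w_r$ give
$v(k,R/p^sR)\le C(k,p)$. By \eqref{eq:reduction}, we may take
$C(k)=\beta_0+\sum_{p\mid c}C(k,p)$.
\end{proof}

For prime exponents the constants can be made polynomial in $k$.
The second bound in \eqref{eq:bounds} relies on two results that are
used nowhere else in the paper. By Vinogradov's theorem, every
sufficiently large integer is a sum of $O(k\log k)$ $k$th powers
\cite[Chapter 5]{Vaughan}. By a theorem of Liu and Wooley \cite{LW},
every sum of $k$th powers in $\FF_q[t]$ is a sum of at most
$(4/3+o(1))k\log k$ of them as $k\to\infty$, uniformly in $q$.

\begin{proposition}\label{prop:prime}
The bounds \eqref{eq:bounds} hold for primes $k\ge5$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:linear}, we must bound $v(k,R)$ when a prime $p$ is
nilpotent in $R$. Suppose first that $p=k$. Every element of $J(k,R)$
has the form $a^k+kb$. The ring $R$ is an algebra over the $k$-adic
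integers, and summation over their $(k-1)$st roots of unity gives
\[
 \sum_{\zeta^{k-1}=1}\bigl((\zeta+y)^k-y^k\bigr)=k(k-1)y.
\]
Since $k-1$ is invertible, $v(k,R)\le2k-1$.

Now let $p\ne k$. Suppose that $D(t)x$ is a sum of at most $\beta$
$k$th powers in $\FF_p[t,x]$ for some nonzero $D\in\FF_p[t]$. We claim
that
\begin{equation}\label{eq:beta}
 v(k,R)\le4\beta+k+4.
\end{equation}
Follow the proof of Proposition~\ref{prop:local} for $R/pR$, with $r=0$
and with this identity in place of Lemma~\ref{lem:ideal}. We may take
$c_0=1$ and omit $z_1$, so that $I$ has four generators. We may also
take $\gamma_1$ of length at most $k$, by Tornheim's argument
\cite{Tornheim}. Indeed, in a finite field the nonzero sums of at most
$j$ $k$th powers form a union of cosets of a subgroup of index at most
$k$, and these sets increase strictly with $j$ until they stabilize.
Thus $v(k,R/pR)\le k+2+4\beta$. An element of $pR$ is nilpotent and has
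length at most $2$ by Lemma~\ref{lem:nilpotent}. This proves
\eqref{eq:beta}.

We next show that one can take
\begin{equation}\label{eq:betavalue}
 \beta=\binom{k+2}{3}+k+1.
\end{equation}
If $p>k$, the polynomials $(x+a)^k$ with $0\le a\le k$ span the
polynomials of degree at most $k$ over $\FF_p$. Every element of
$\FF_p$ is a sum of at most $k$ $k$th powers. So $D=1$ requires at most
$k(k+1)\le\binom{k+2}3$ terms. If $p<k$, we use \eqref{eq:theta} with
$r=0$, which reads
\begin{equation}\label{eq:grouped}
 k\Delta_0(t)x=\sum_{a=0}^k(-1)^ae_a(t^k)\,(1+t^{k(k-a)}x)^k.
\end{equation}
Here $e_a(T)$ is the $a$th elementary symmetric polynomial in
$1,T^2,T^3,\ldots,T^k$. It has at most $a(k+1-a)+1$ monomials, since
this is the number of possible sums of $a$ distinct elements of
$\{0,\ldots,k\}$. Every element of $\FF_p$ is a $k$th power, as
$\gcd(k,p-1)=1$. Each monomial thus contributes a single $k$th power,
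and summing over $a$ gives \eqref{eq:betavalue}.
Lemma~\ref{lem:linear} now yields, for $k\ge5$,
\[
 V(k)\le k(k-1)(k-2)+2+4\beta+k+4
 =\tfrac53k^3-k^2+\tfrac{25}3k+10\le2k^3.
\]

For the second bound, apply the theorem of Liu and Wooley to the $k+1$
coefficients $(-1)^ae_a(t^k)$ in \eqref{eq:grouped}. This gives
\eqref{eq:beta} with $\beta=O(k^2\log k)$ for all $p\ne k$.
Over $\ZZ$, put $t=2$ in \eqref{eq:grouped} and multiply by a large
$k$th power, so that Vinogradov's theorem applies to the absolute value
of each nonzero coefficient. Since $\Delta_0(2)\ne0$,
Lemma~\ref{lem:linear} then applies with $\beta_0=O(k^2\log k)$.
\end{proof}

For cubes, the argument reduces to Proposition~\ref{prop:three} and one
further identity.

\begin{proposition}\label{prop:cubes}
In every ring, a sum of cubes is a sum of at most $15$ cubes.
\end{proposition}
\begin{proof}
Modulo $3$, a sum of cubes is a cube. By \eqref{eq:six} and
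Lemma~\ref{lem:linear}, it suffices to show that a sum of cubes $F$ in
an $\FF_2$-algebra $R$ is a sum of $11$ cubes.

The cubes in $\FF_4$ are $0$ and $1$, so $R/(F^2+F+1)$ has no
homomorphism to $\FF_4$. Apply Proposition~\ref{prop:three} to this
quotient with $Q=4$, and lift the three elements to
$g_1,g_2,g_3\in R$. Put $g_4=F$, and let $I$ be generated by the four
elements $g_i^4+g_i$. Modulo $I$, the element $F^2+F+1$ is a unit and
\[
 (F^2+F)(F^2+F+1)=F^4+F=0.
\]
So $F$ is idempotent modulo $I$, and so is each $g_i^6$.
Put $E=1+\sum_ig_i^6$ and $G=F+E$. In characteristic $2$ a sum of
idempotents is idempotent. Hence $G+G^3=\sum_i(g_i^4+g_i)y_i$ for some
$y_i\in R$. With $u=\sum_ig_iy_i$, we have
\[
 \sum_{i=1}^4\bigl((g_i^2+y_i)^3+y_i^3\bigr)+(1+u)^3+u^3
 =E+\sum_{i=1}^4(g_i^4+g_i)y_i=F+G^3.
\]
This expresses $F$ as a sum of $11$ cubes.
\end{proof}

\section{Rings with an exceptional residue field}\label{sec:lower}
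For $k=2^r$, Chinburg \cite{Chinburg10} found combinations of the
coefficients of $f^k$ that depend only on the constant and linear terms
of $f$ modulo $2$. Lemma~\ref{lem:words} produces such combinations for
every exceptional field. Let $A$ and $\mm$ be as in
Theorem~\ref{thm:lower}. Write $A/\mm=\FF_q$, let $p$ be its
characteristic, and put $k=mp^r$ with $p\nmid m$. A bar denotes
reduction modulo $\mm$.

\begin{lemma}\label{lem:relations}
Suppose that $\sum_j\eps_jh_j^k=0$, where $\eps_j\in\ZZ$ and
$h_j\in A[x_1,\ldots,x_n]$. Then
\begin{equation}\label{eq:relations}
 \sum_j\eps_j\,\overline h_j^{\,mp^i-1}\,\partial_b\overline h_j=0
 \qquad(0\le i\le r,\ 1\le b\le n).
\end{equation}
\end{lemma}
\begin{proof}
Differentiation shows that $k$ kills
$\sum_j\eps_jh_j^{k-1}\partial_bh_j$. The coefficients of this
polynomial therefore lie in $\mm$, which is the case $i=r$. Multiply
the reduced identity by $x_b$ and apply $U^{r-i}$.
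By Lemma~\ref{lem:words}, the result is \eqref{eq:relations} multiplied
by $x_b$, and $x_b$ can be cancelled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\psi\in\FF_p[t]$ be the difference of two distinct monomials in
\eqref{eq:monomials} that agree on $\FF_q$. Every element of $\FF_q$ is
a root of $\psi$. Let $\nu\ge1$ be the least multiplicity of these
roots. For $c\in\FF_q$, let $\psi_c$ be the coefficient of $y^\nu$ in
$\psi(c+y)$.

Consider $h\in\FF_q[x_1,\ldots,x_n]$ with linear part
$\lambda(x)=\sum_a\lambda_ax_a$. By the choice of $\nu$,
\begin{equation}\label{eq:leading}
 \psi(h)\,\partial_bh=\psi_{h(0)}\,\lambda(x)^\nu\lambda_b
 +\text{terms of degree greater than $\nu$}.
\end{equation}
Let $M(h)$ be the $n\times n$ matrix whose $(a,b)$ entry is the
coefficient of $x_a^\nu$ in $\psi(h)\partial_bh$. Then
\[
 M(h)=\psi_{h(0)}\bigl(\lambda_a^\nu\lambda_b\bigr)_{1\le a,b\le n}
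\]
has rank at most one.

Choose $c\in\FF_q$ with $\psi_c\ne0$, and lift it to
$\widetilde c\in A$. Suppose that $x_1^k+\cdots+x_n^k$ has length $v$.
After substituting $\widetilde c+x_a$ for each $x_a$, we have an
identity
\[
 \sum_{a=1}^n(\widetilde c+x_a)^k=\sum_{j=1}^v\eps_jf_j^k,
 \qquad\eps_j=\pm1.
\]
Apply Lemma~\ref{lem:relations}, and subtract the two relations that
correspond to the monomials in $\psi$. Comparing coefficients gives
\[
 \sum_{j=1}^v\eps_jM(\overline f_j)=\sum_{a=1}^nM(c+x_a)=\psi_cI_n,
\]
where $I_n$ is the identity matrix. The left side has rank at most $v$,
so $v\ge n$. The inequality $v\le n$ is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
If $A$ has an exceptional residue field, then $V_A(k)=\infty$ by
Theorem~\ref{thm:lower}. Suppose that it has none. The image of $A$ in
an exceptional residue field of an $A$-algebra would be a subfield,
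and hence an exceptional residue field of $A$ by
Lemma~\ref{lem:fields}. So Theorem~\ref{thm:upper} applies to every
$A$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For composite $k$, choose a prime $p\mid k$. By Lemma~\ref{lem:fields},
Theorem~\ref{thm:lower} applies to $A=\ZZ$ and $\mm=p\ZZ$.
For odd primes, the assertions are Propositions~\ref{prop:prime} and
\ref{prop:cubes}. For $k=2$ we have Joly's value $V(2)=3$. The bound
needed here also follows by writing an element of $J(2,R)$ as
$a^2+2b=a^2+(b+1)^2-b^2-1$.
\end{proof}

\begin{remark}
If signs are not allowed, a bound valid in all rings exists exactly
when $k$ is an odd prime. Theorem~\ref{thm:main} covers every $k>2$.
For $k=2$, an identity $x_1^2+\cdots+x_n^2=\sum_{j=1}^vf_j^2$ over
$\ZZ$ forces the $f_j$ to be linear forms, so $v\ge n$.
\end{remark}

For prime powers, the length can grow faster than the number of
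variables. We combine \eqref{eq:leading} with the counting argument of
\cite{Chinburg10}.

\begin{proposition}\label{prop:growth}
Let $k=p^r$ with $r\ge2$, and put $d=(r-1)(p-1)+1$. Then
\[
 v(k,\ZZ[x_1,\ldots,x_n])\ge\frac1{n+1}\binom nd.
\]
\end{proposition}
\begin{proof}
Put $e=p^{r-1}$ and take
$\psi=t^{k-1}-t^{e-1}=t^{e-1}(t^{p-1}-1)^e$ over $\FF_p$.
Then $\nu=e-1$, $\psi_0=-1$, and $\psi_c=0$ for $c\ne0$.
By Lemma~\ref{lem:relations} and \eqref{eq:leading}, there is an
additive map $\Psi$ from $J(k,\ZZ[x_1,\ldots,x_n])$ to the $n$-tuples
of forms of degree $e-1$ over $\FF_p$ such that
\[
 \Psi(f^k)=\begin{cases}
 \bigl(\lambda(x)^{e-1}\lambda_b\bigr)_{1\le b\le n},&\overline f(0)=0,\\
 0,&\overline f(0)\ne0,
 \end{cases}
\]
where $\lambda$ is the linear part of $\overline f$.

Given $d$ distinct indices $a_1,\ldots,a_{d-1},b$, choose a monomial in
$x_{a_1},\ldots,x_{a_{d-1}}$ in which each of the exponents
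$1,p,\ldots,p^{r-2}$ occurs $p-1$ times. These exponents add up to
$e-1$ without carries in base $p$, so the corresponding multinomial
coefficient is prime to $p$. Since $\lambda_a^p=\lambda_a$, the
coefficient of this monomial in $\lambda(x)^{e-1}\lambda_b$ is a
nonzero constant times
$\lambda_{a_1}\cdots\lambda_{a_{d-1}}\lambda_b$. The $\binom nd$
products of this form are linearly independent functions on $\FF_p^n$.
Hence the image of $\Psi$ has dimension at least $\binom nd$ over
$\FF_p$. The elements of length at most $v$ have at most
$(2p^n)^v\le p^{(n+1)v}$ images, and the bound follows.
\end{proof}

\section{Dependence on the base ring}\label{sec:base}
Corollary~\ref{cor:base} covers every torsion-free base ring. Over
$\ZZ/N\ZZ$, the last coordinates of a Witt vector may make no
contribution to $w_r$. The answer then depends on the powers of the
primes dividing $N$, as well as on the residue fields.

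\begin{theorem}\label{thm:characteristic}
Let $k,N\ge2$. Then $V_{\ZZ/N\ZZ}(k)$ is finite if and only if, for
every prime $p$ with $p\mid k$ and $p^2\mid N$, either $k=p$, or $k$ is
a power of $p$ and $p^3\nmid N$.
\end{theorem}
\begin{proof}
By the Chinese remainder theorem we may take $N=p^s$. Write $k=mp^r$
with $p\nmid m$, and put $\rho=\min(r,s-1)$ and $k'=mp^\rho$.
The stated condition says that $\rho=0$ or $k'=p$.
By \eqref{eq:criterion}, no field of characteristic $p$ is exceptional
for $k'$ if it holds, and $\FF_p$ is exceptional for $k'$ if it fails.

Suppose that the condition holds, and let $R$ be a $\ZZ/p^s\ZZ$-algebra.
The value $w_r(z)$ depends only on $z_0,\ldots,z_\rho$. So $w_r$ factors
through the Witt vectors with $\rho+1$ coordinates, and the induced
homomorphism sends $[f^m]$ to $f^k$. Proposition~\ref{prop:local},
applied to $k'$, gives $v(k,R)\le C(k',p)$.

Suppose that the condition fails. Let $A=\ZZ/p^{\rho+1}\ZZ$, which is a
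$\ZZ/p^s\ZZ$-algebra, and put $P=p^{r-\rho}$. For
$f\in A[x_1,\ldots,x_n]$ we have $f^P\equiv f(x_1^P,\ldots,x_n^P)$
modulo $p$. Raising both sides to the power $k'$ gives the equality
\[
 f^k=f(x_1^P,\ldots,x_n^P)^{k'}.
\]
The substitution $x_a\mapsto x_a^P$ is injective. Hence an identity
$\sum_ax_a^k=\sum_j\eps_jf_j^k$ implies
$\sum_ax_a^{k'}=\sum_j\eps_jf_j^{k'}$. The elements of $A$ killed by
$k'$ are those of $pA$. Theorem~\ref{thm:lower}, applied to $k'$, shows
that at least $n$ terms are needed.
\end{proof}

In particular, for each $k$ there is a single bound on $v(k,R)$ for all
rings containing a field. The characteristics dividing $k$ are covered
by Theorem~\ref{thm:characteristic}, and all others by
Theorem~\ref{thm:upper}.

Composite exponents can also admit a uniform bound over a ring of
algebraic integers.

\begin{example}\label{ex:four}
For $k=4$, the only exceptional field is $\FF_2$. Let $\omega$ be a
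primitive cube root of unity. The prime $2$ has residue field $\FF_4$
in $\ZZ[\omega]$, while $\ZZ[i]$ and $\ZZ[\sqrt{-3}]$ both map onto
$\FF_2$. Therefore
\[
 V_{\ZZ[\omega]}(4)<\infty,\qquad
 V_{\ZZ[i]}(4)=V_{\ZZ[\sqrt{-3}]}(4)=\infty.
\]
Thus finiteness can be lost on passing to a subring of index two.
\end{example}

\begin{example}\label{ex:six}
For $k=6$, the exceptional fields are $\FF_2$, $\FF_3$, and $\FF_4$.
The ring of integers $A$ of a quadratic field has $\FF_2$ or $\FF_4$ as
a residue field, so $V_A(6)=\infty$. On the other hand, $T^3-T-1$ is
irreducible modulo $2$ and modulo $3$. If $\alpha$ is a root, the
residue fields of $\ZZ[\alpha]$ in these characteristics are $\FF_8$
and $\FF_{27}$, and $V_{\ZZ[\alpha]}(6)$ is finite.
\end{example}

As in Examples~\ref{ex:four} and \ref{ex:six}, the finiteness of
$V_A(k)$ for the ring of integers $A$ of a number field can always be
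read from \eqref{eq:criterion}. It is decided by the residue degrees of
the primes above the divisors of $k$, and their ramification indices
play no part.

\end{document}
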